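# A short proof that the Markov Mallows process exists and is unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corsini proved that there is exactly one regular Mallows process with the Markov property. We give a short, self-contained proof. Uniqueness follows from a coupling on a finite grid of times, which shows that a Markov counting process is determined by its one-dimensional marginals. This step uses no jump rates, generator or differential equation. Existence follows from Poisson clocks and one application of the product rule.

## 1. Introduction

For a permutation $\sigma\in\mathcal S_n$, let
$$\operatorname{Inv}_j(\sigma)=\#\{i<j:\sigma(i)>\sigma(j)\},\qquad \operatorname{Inv}(\sigma)=\sum_{j=1}^n\operatorname{Inv}_j(\sigma).$$
A *Mallows process* is a càdlàg process $(M_t)_{t\ge0}$ in $\mathcal S_n$ such that, for each $t$, the probability $\mathbb P(M_t=\sigma)$ is proportional to $t^{\operatorname{Inv}(\sigma)}$, with $0^0=1$. It is *smooth* if each $\operatorname{Inv}_j(M_t)$ is nondecreasing in $t$ and all jumps of $\operatorname{Inv}(M_t)$ have size one. It is *regular* if, in addition, the $n$ processes $(\operatorname{Inv}_j(M_t))_{t\ge 0}$ are independent.

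**Theorem 1** (Corsini [3, Theorem 1.1]). *For every $n\ge1$ there is a regular Mallows process on $\mathcal S_n$ that is Markov, and it is unique in law.*

Here "Markov" means only that, for $s\le t$, the conditional law of $M_t$ given $(M_r)_{r\le s}$ depends only on $M_s$. We do not assume time homogeneity, the strong Markov property or the existence of jump rates.

### Previous work

The only earlier proof of Theorem 1 that I know is Corsini's. For existence, it lets the $j$th inversion number jump from $k$ to $k+1$ at rate
$$\frac{1}{\sum_{\ell=0}^{j-1}t^\ell}\left[(k+1)\sum_{\ell=0}^{j-2}(\ell+1)t^\ell-j\sum_{\ell=j-k-2}^{j-2}(\ell-j+k+2)t^\ell\right].$$
It shows that this is nonnegative by estimating coefficients, and then verifies the forward equations through a series of identities between such sums.

For uniqueness, it identifies the infinitesimal generator of an arbitrary candidate. That the generator exists and determines the process is carried over, without proof, from the time-homogeneous theory. This step needs an argument, since an inhomogeneous Markov counting process need not be governed by rates. An example is $\mathbf 1_{\{t\ge\tau\}}$, where $\tau$ has the Cantor distribution.

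Adamczak and Kotowski [1] put Corsini's rates in closed form, and refer to [3] for the theorem. Dubach [4, §7] constructs an infinite analogue from birth processes that have rates by definition.

Boubel and Juillet [2] attach a "Markov-quantile" process to any family of laws on $\mathbb R$, as a limit over finite grids of times. For suitably regular, stochastically increasing laws on the integers, they show that its jump rate is the derivative of a tail probability divided by a point mass (§6 of the arXiv version). Their uniqueness statements characterize this process by a minimality property or as a limit of quantile couplings. Neither is a hypothesis of Theorem 1.

### What is new

A *counting process* will mean a right-continuous, nondecreasing process in a finite set $\{0,\dots,m\}$ that starts at $0$ and has only jumps of size one. We deduce Theorem 1 from two lemmas.

**Lemma 2** (uniqueness). *If $X$ and $Y$ are Markov counting processes, and $X_t$ and $Y_t$ have the same law for each $t$, then $X$ and $Y$ have the same law.*

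**Lemma 3** (existence). *For each $m\ge0$ there is a Markov counting process $X$ such that*
$$\mathbb P(X_t=k)=p_k(t):=\frac{t^k}{1+t+\dots+t^m}\qquad(0\le k\le m,\ t\ge0).$$

The main new ingredient is the coupling proof of Lemma 2. It removes all differential calculus from the uniqueness argument, and it assumes nothing about the marginals. The lemma is an elementary counterpart of Lowther's theorem that continuous strong Markov martingales on $\mathbb R$ are determined by their marginals [5]. For processes known to have rates it is standard. I do not know a reference for the general statement.

For Lemma 3 we use the general rate formula found in [2], but no theorem from that paper. The simplification over [3] is that the rates are never computed. The coefficient estimates become the single line (3) below, and the summation identities become the single line (4).

The passage to inversion numbers is classical and is the same as in [3]. Sections 2–4 contain the whole proof of Theorem 1. An appendix, which that proof does not use, gives short proofs of the other two theorems in the introduction of [3].

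## 2. Proof of Lemma 2

For a discrete-time chain with increments $0$ or $1$, the marginals determine the transition probabilities. The idea is that, on a fine grid, a counting process has only such increments with high probability.

Fix a grid $0=t_0<\dots<t_N$. A *step* is a pair $u<v$ of consecutive grid times. Say that $X$ *skips* the state $k$ at this step if $X_u<k<X_v$. Let $S_X\le m$ be the total number of states skipped by $X$, and define $S_Y$ likewise.

Since $X$ is nondecreasing,
$$\mathbb P(X_u=k<X_v)+\mathbb P(X_u<k<X_v)=\mathbb P(X_u\le k)-\mathbb P(X_v\le k).$$
The right side is the same for $Y$. Hence
$$\bigl|\mathbb P(X_u=k<X_v)-\mathbb P(Y_u=k<Y_v)\bigr|\le \mathbb P(X_u<k<X_v)+\mathbb P(Y_u<k<Y_v).\tag{1}$$

On the grid, $X$ and $Y$ are Markov chains started at $0$. Run copies of them together, drawing one fresh uniform variable $U\in[0,1]$ at each step $u<v$:

- the copy of $X$, if at $k$, moves when $U<a_k:=\mathbb P(X_v>k\mid X_u=k)$;
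- the copy of $Y$, if at $k$, moves when $U<b_k:=\mathbb P(Y_v>k\mid Y_u=k)$.

A copy that moves draws its destination from its own conditional law, using fresh randomness.

The probability that both copies are at $k$ at time $u$ and exactly one moves is at most $\mathbb P(X_u=k)\,|a_k-b_k|$. This equals the left side of (1), because $\mathbb P(X_u=k)=\mathbb P(Y_u=k)$. Summing (1) over states and steps, the probability that this ever happens is at most $\mathbb ES_X+\mathbb ES_Y$. The only other way for the copies to separate is that both move and one of them skips a state. Therefore
$$\mathbb P(\text{the copies differ somewhere on the grid})\le 2\,(\mathbb ES_X+\mathbb ES_Y).\tag{2}$$

Now fix finitely many times, and take a sequence of grids that contain them and have mesh tending to $0$. A counting path spends a positive time in each of the finitely many states it passes through, so it skips nothing once the mesh is small enough. By bounded convergence, the right side of (2) tends to $0$. Thus $X$ and $Y$ have the same finite-dimensional distributions, and hence the same law. ∎

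## 3. Proof of Lemma 3

Let $F_k=p_k+\dots+p_m$, so that $F_0=1$ and $F_{m+1}=0$. For $1\le k\le m$ and $t>0$,
$$\frac{F_k(t)}{1-F_k(t)}=\frac{1+t+\dots+t^{m-k}}{t^{-1}+\dots+t^{-k}}.\tag{3}$$
The right side increases with $t$, so $F_k$ does too. For $0\le k\le m$ put
$$\lambda_k=\frac{F_{k+1}'}{p_k}\ge0,\qquad \Lambda_k(t)=\int_0^t\lambda_k(s)\,ds.$$
The function $\lambda_k$ extends continuously to $t=0$, because $F_{k+1}$ is $t^{k+1}$ times a smooth function. By the product rule,
$$\bigl(p_ke^{\Lambda_k}\bigr)'=(p_k'+F_{k+1}')\,e^{\Lambda_k}=F_k'\,e^{\Lambda_k}.\tag{4}$$

Take independent Poisson point processes $\Pi_0,\dots,\Pi_m$ on $(0,\infty)$ with intensities $\lambda_0,\dots,\lambda_m$. Note that $\Pi_m$ is empty. Start $X$ at $0$. When it is at $k$, let it wait for the next point of $\Pi_k$ and then jump to $k+1$. This defines a counting process. It is Markov, because its path after time $s$ is a function of $X_s$ and the points after $s$, and those points are independent of the path up to $s$.

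Let $\tau_k\in[0,\infty]$ be the time at which $X$ reaches $k$. We show by induction that $\mathbb P(\tau_k\le t)=F_k(t)$ for all $t\ge0$. This holds for $\tau_0=0$. Suppose it holds for some $k\le m$. We have $X_t=k$ exactly when $\tau_k\le t$ and $\Pi_k$ has no point in $(\tau_k,t]$. Since $\tau_k$ is independent of $\Pi_k$,
$$\mathbb P(X_t=k)=e^{-\Lambda_k(t)}\left(F_k(0)+\int_0^tF_k'(s)\,e^{\Lambda_k(s)}\,ds\right)=p_k(t),$$
where the last equality uses (4) and $F_k(0)=p_k(0)$. It follows that
$$\mathbb P(\tau_{k+1}\le t)=F_k(t)-p_k(t)=F_{k+1}(t).$$
This completes the induction, and gives the required marginals along the way. ∎

## 4. Proof of Theorem 1

The number $\operatorname{Inv}_j(\sigma)$ specifies where $\sigma(j)$ is inserted into the relative order of $\sigma(1),\dots,\sigma(j-1)$. So $\sigma\mapsto(\operatorname{Inv}_j(\sigma))_{j\le n}$ is a bijection from $\mathcal S_n$ onto $\prod_{j=1}^n\{0,\dots,j-1\}$. Since $t^{\operatorname{Inv}(\sigma)}=\prod_jt^{\operatorname{Inv}_j(\sigma)}$, it carries the Mallows law to the product of the laws in Lemma 3 with $m=0,\dots,n-1$.

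**Existence.** Take independent processes $X^1,\dots,X^n$ from Lemma 3, with $m=j-1$ for $X^j$, and define $M_t$ by $\operatorname{Inv}_j(M_t)=X^j_t$. A vector of independent Markov processes is Markov, so $M$ is a Markov Mallows process. The jump times of different coordinates are independent and have continuous distribution functions $F_k$. So almost surely no two coordinates jump together, and $M$ is regular.

**Uniqueness.** Let $M$ be a regular Mallows process that is Markov. The processes $X^j=\operatorname{Inv}_j(M)$ are independent counting processes with prescribed marginals.

Each $X^j$ is Markov. Indeed, for $s\le t$, the conditional probability $\mathbb P(X^j_t=k\mid M_r,\ r\le s)$ is a function of $(X^1_s,\dots,X^n_s)$. Take its conditional expectation given $(X^j_r)_{r\le s}$. By independence, this averages out the other coordinates and leaves a function of $X^j_s$.

By Lemma 2, the law of each $X^j$ is determined. By independence, so is the law of $M$. ∎

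## Appendix. The two companion theorems

We reprove Theorems 1.2 and 1.3 of [3]. Here $M$ need not be Markov. As above, we write $X^j=\operatorname{Inv}_j(M)$.

Let $\mathcal G_M$ be the graph on $\mathcal S_n$ that joins two permutations when $M$ jumps from one to the other with positive probability. Let $\mathcal H_n$ join two permutations when their inversion vectors are at $\ell^1$-distance one. For a graph $\mathcal G$ on $\mathcal S_n$, let $\langle\mathcal G\rangle$ be the set of all $\sigma^{-1}\sigma'$ with $\sigma,\sigma'$ adjacent in $\mathcal G$.

**Theorem A.** *The set $\langle\mathcal H_n\rangle$ is the set of all transpositions. If $M$ is smooth, then $\mathcal G_M\subseteq\mathcal H_n$ and $\langle\mathcal G_M\rangle$ contains every transposition $(i\ \,i{+}1)$. If $M$ is regular, then $\mathcal G_M=\mathcal H_n$.*

*Proof.* Suppose $\operatorname{Inv}_j(\sigma)<j-1$. Among $\sigma(1),\dots,\sigma(j-1)$, let $\sigma(i)$ be the largest entry below $\sigma(j)$. Exchanging the entries in positions $i$ and $j$ preserves the relative order of the first $j-1$ entries and the set of the first $j$ entries. So it changes only $\operatorname{Inv}_j$, which it raises by one. Hence every edge of $\mathcal H_n$ has the form $\{\sigma,\sigma\cdot(i\ j)\}$. Every pair $i<j$ occurs, as we see by taking $\sigma(i)=1$ and $\sigma(j)=2$.

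If $M$ is smooth, then $\mathcal G_M\subseteq\mathcal H_n$ by definition. The permutation $(i\ \,i{+}1)$ has one inversion, so $M$ can enter it only from the identity. This happens with positive probability, since $M_1$ is uniform.

Finally, let $M$ be regular, and consider the edge that raises coordinate $j$ of an inversion vector $x$ from $k$ to $k+1$. The time at which $X^j$ makes this jump has distribution function $F_{k+1}$, with $m=j-1$. By independence, $M$ crosses the edge with probability
$$\int_0^\infty F_{k+1}'(t)\prod_{\ell\ne j}\mathbb P(X^\ell_t=x_\ell)\,dt.$$
This is positive, because the product is positive for $t>0$ and $F_{k+1}$ is strictly increasing by (3). ∎

Call a Mallows process *monotone* if $\operatorname{Inv}(M_t)$ is nondecreasing, and put $T_k=\inf\{t:\operatorname{Inv}(M_t)\ge k\}$.

**Theorem B.** *Fix $k\ge1$ and let $n\to\infty$. For regular Mallows processes, $(nT_1,\dots,nT_k)$ converges in law to the first $k$ points of a rate-one Poisson process. For monotone Mallows processes, $nT_k$ converges in law to $\mathrm{Gamma}(k,1)$.*

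*Proof.* Let $M$ be regular and put $N_t=\operatorname{Inv}(M_{t/n})$. For $j\ge2$ and $0\le q<1$, the marginals satisfy
$$q-q^2\le\mathbb P(X^j_q\ge1)\le q,\qquad \mathbb P(X^j_q\ge2)\le q^2.$$
Fix $0=t_0<\dots<t_r$ and $z_1,\dots,z_r\in[0,1]$, and let $c=\sum_i(t_i-t_{i-1})(z_i-1)$. Uniformly in $j\ge2$, the first jump of $X^j$ lies in $(t_{i-1}/n,t_i/n]$ with probability $(t_i-t_{i-1})/n+O(n^{-2})$, and a second jump occurs by time $t_r/n$ with probability $O(n^{-2})$. By independence,
$$\mathbb E\prod_{i=1}^r z_i^{N_{t_i}-N_{t_{i-1}}}=\prod_{j=2}^n\Bigl(1+\frac cn+O(n^{-2})\Bigr)\longrightarrow e^{c}.$$
So the finite-dimensional distributions of $N$ converge to those of a rate-one Poisson process. Since $\{nT_i\le t\}=\{N_t\ge i\}$, the first claim follows.

The same identity of events shows that, for given $n$, the law of $T_k$ is the same for all monotone Mallows processes. The second claim therefore follows from the first, applied to the process of Theorem 1. ∎
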